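# Passband engineering: From a sum rule to optimal filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of $N$ identical slabs is transparent at their half-wave frequency, however they are spaced. For strongly disordered spacings the transmission peak is known to be Gaussian, with a width of order $N^{-1/2}$. We determine how narrow this peak can be made. A sum rule valid for every arrangement gives an explicit lower bound of order $1/N$ on the width. We construct graded stacks that reach this bound to within the impedance ratio $Z$, with rejection guaranteed at every frequency of a broad stop band. For an exponential lineshape we obtain the asymptotically exact optimum for every $Z$. Finally, the $1/N$ width survives, with high probability, random displacements of the slabs whose size does not decrease with $N$.

---

Most narrow filters rely on a tuned cavity, so that an error in one layer shifts the transmitted frequency. A stack of identical half-wave slabs offers an alternative. Each slab is transparent by itself, and no choice of spacings can move or lower the peak. The spacings control only how quickly the transmission falls away from it.

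Upadhyaya and Amir [1] proposed choosing the spacings at random. Using the random phase average of Refs. [2,3], they found a localization length independent of the disorder strength and a Gaussian peak of width $N^{-1/2}$. A Gaussian peak in random filters also appears in Ref. [4]. Weak and correlated disorder near the same resonance has been treated perturbatively [5,6]. These results describe the typical transmission, whereas an individual sample also leaks through resonances in its stop band [7].

In this article we ask for the best filter that can be built from the same $N$ slabs, and we require the rejection to hold at every frequency of the stop band. We show that the optimal width is of order $1/N$ and bound its coefficient from both sides. We then show that this order is attained by stacks with a fixed amount of positional disorder. To our knowledge, neither the optimal width nor a design proved to attain it was previously known.

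We build on three earlier ideas. Norris [8] derived a sum rule for the transmission loss about zero frequency, which Kats [9] used to bound the thickness of broadband mirrors; Mafi [10] found a related conservation law for disordered gratings. We apply the same causality argument at the half-wave frequency. Graded, or chirped, mirrors have been designed by formal WKB methods [11,12], and our design follows the inverse approach of Cook and Amir [12]. We replace the WKB approximation by an inequality, based on Wojtkowski's estimate for nonnegative matrices [13].

## I. A sum rule for an arbitrarily disordered meta-material

Consider $N$ identical lossless, non-dispersive slabs in a homogeneous medium, at normal incidence. Let $Z>1$ be the ratio of the two impedances and $r=(Z-1)/(Z+1)$. Define

$$
h=\frac{Z+Z^{-1}}2=\frac{1+r^2}{1-r^2},\qquad
\kappa=\frac{Z-Z^{-1}}2=\frac{2r}{1-r^2},\qquad
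b=\pi(h-1).
$$

We measure thickness by travel time, in units of that of one slab. The spacings $t_j\ge0$ are arbitrary, and $t_j=0$ means that two slabs touch. The phase $\delta$ across a slab is proportional to frequency, and $x=\delta-\pi$ is the detuning.

In a real basis, a spacer has transfer matrix $R(\delta t_j)$ and a slab has transfer matrix $S(\delta)$, where

$$
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
S(\theta)=\begin{pmatrix}\cos\theta&Z\sin\theta\\-Z^{-1}\sin\theta&\cos\theta\end{pmatrix}.
$$

If $M$ is their ordered product, the transmitted power satisfies $1/T=\cosh^2(\log\|M\|)$. The attenuation $\Lambda=\log(1/T)$ therefore obeys

$$
\Lambda\ge 2\log\|M\|-\log4. \tag{1}
$$

For uniformly random phases, the result of Ref. [1] is

$$
\langle\Lambda\rangle=N\log(1+\kappa^2\sin^2x)\approx N\kappa^2x^2. \tag{2}
$$

A weighted integral of $\Lambda$ turns out to be independent of the disorder without any averaging.

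**Result 1.** *For every $N$ and every choice of spacings,*

$$
\int_{-\infty}^{\infty}\frac{\Lambda(x)}{x^2}\,dx=2bN. \tag{3}
$$

*Proof.* In the basis of forward and backward waves, an interface has matrix $(1-r^2)^{-1/2}\begin{pmatrix}1&\pm r\\ \pm r&1\end{pmatrix}$. After removing a phase, a layer of thickness $t$ has matrix $\mathrm{diag}(e^{2i\delta t},1)$. Let $f(\delta)$ be the $(2,2)$ entry of the full product. For real $\delta$ we have $2\log|f|=\Lambda$.

Apply the factors successively to $(0,1)^T$, with $\mathrm{Im}\,\delta\ge0$. The ratio $\varrho$ of the first component to the second stays in the unit disc. Layers leave the second component unchanged, and each interface multiplies it by $(1\pm r\varrho)/\sqrt{1-r^2}$. Hence $\log|f|$ is bounded and harmonic in the upper half plane, and Poisson's formula gives

$$
\log|f(\pi+iy)|=\frac{y}{2\pi}\int\frac{\Lambda(x)}{x^2+y^2}\,dx .
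$$

At $\delta=\pi+iy$, one slab has $(2,2)$ entry $(1-r^2e^{-2y})/(1-r^2)$ and off-diagonal entries $O(y)$. Off-diagonal entries enter $f$ in pairs, so

$$
\log|f(\pi+iy)|=N(h-1)y+O(y^2).
$$

Divide by $y$ and let $y\downarrow0$. Since $\Lambda\ge0$, monotone convergence gives Eq. (3). ∎

The constant is the same as in the zero-frequency rule [8]. The weight, however, is now singular at the passband, so Eq. (3) limits its width. It also constrains the localization length $\zeta$ of any ensemble, however correlated: by Fatou's lemma, $1/(\zeta x^2)$ must be integrable at $x=0$.

## II. Optimal passbands in a graded stack

Fix a stop band edge $0<W<\arccos r$. For $A,B\ge0$, consider the specification

$$
\Lambda(x)\ge F(x)\equiv A+B|x|\qquad\text{for all } w\le|x|\le W. \tag{4}
$$

Let $N_{\min}$ be the least number of slabs for which some arrangement satisfies it.

**Result 2.** *In any limit in which $w\to0$ and $F(w)\to\infty$,*

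$$
(1-o(1))\left[\frac Aw+B\log\frac1w\right]\le bN_{\min}\le(1+o(1))\left[Z\frac Aw+B\log\frac1w\right]. \tag{5}
$$

The lower bound follows by inserting Eq. (4) into Eq. (3), which gives

$$
bN\ge A\left(\frac1w-\frac1W\right)+B\log\frac Ww
$$

without any limit. The upper bound is attained by the stack described below and is proved in Appendices A and B.

Extra slabs can be attached, touching one another, at a cost of at most a factor $Z$ in $\|M\|$. We may therefore read Eq. (5) at fixed $N$. Two cases are of particular interest.

*Flat stop band ($B=0$).* For $1\ll A\ll N$, the smallest half-width beyond which $T\le e^{-A}$ throughout the stop band satisfies

$$
(1-o(1))\frac{A}{bN}\le w_{\rm opt}\le(1+o(1))\,Z\frac{A}{bN}. \tag{6}
$$

Equation (2) gives the much larger half-width $\kappa^{-1}\sqrt{A/N}$, and only for the typical transmission. The two bounds in Eq. (6) merge at weak contrast.

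*Exponential lineshape ($A=0$).* Here the bounds agree for every $Z$. If $w\to0$ and $Nw/\log(1/w)\to\infty$, the largest $B$ for which one can achieve $T\le e^{-B|x|}$ throughout the stop band is

$$
B_{\rm opt}=(1+o(1))\,\frac{2\pi r^2}{1-r^2}\,\frac{N}{\log(1/w)}. \tag{7}
$$

We now describe the stack. A *cell* $(k,s)$ consists of $k$ touching slabs with a background layer of thickness $s/2$ on each side. Fix a large integer $k$ and put

$$
\beta_0=k^{-2},\qquad \beta_1=(h+1)Z\beta_0,\qquad \mathcal N=\frac Aw+B\log\frac1w .
$$

For $H>\kappa$ and $\ell=\sqrt{H^2-\kappa^2}$, define

$$
\nu_H(\beta)=\frac{\ell A/\beta^2+B/\beta}{2\pi(H-\ell)}+\mathcal N,\qquad (H-\kappa)w\le\beta\le\beta_0. \tag{8}
$$

The stack has three consecutive groups of cells, each arranged in order of increasing $s$.

1. **Red cells** $(1,\beta/\pi)$, with density $\nu_h$ in $\beta$. They reflect just below the peak.
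2. **Bridge cells** $(1,s)$, with density $\mathcal Nk^{-1/2}/[s(1-s)]$ on $\beta_0/\pi\le s\le1-\beta_1/\pi$. They reflect far from the peak.
3. **Blue cells** $(k,1-k\beta/\pi)$, with density $\nu_{h+1/k}/k$ in $\beta$. They reflect just above the peak.

To realize a density, we place one cell at each end of its range and one each time its integral passes an integer.

The reason for Eq. (8) is as follows. Near the peak, a red or blue cell has a Bloch decay exponent per slab close to $\sqrt{(\beta_+-\beta)(\beta-\beta_-)}$. Here $\beta_\pm=(H\pm\kappa)|x|$, with $H=h$ for red cells and $H=h+1/k$ for blue cells. The integrals of this square root against $\beta^{-2}$, $\beta^{-1}$ and $1$ are $\pi(H/\ell-1)$, $\pi(H-\ell)|x|$ and $\pi\kappa^2x^2/2$. Therefore

$$
2\int_{\beta_-}^{\beta_+}\sqrt{(\beta_+-\beta)(\beta-\beta_-)}\;\nu_H(\beta)\,d\beta=F(x)+\pi\kappa^2\mathcal Nx^2 . \tag{9}
$$

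Grouping the blue slabs brings $H$ close to $h$, which is needed to match the sum rule. It also opens unwanted gaps at detunings of order $1/k$ and beyond. These could form leaky cavities with the rest of the stack, and the bridge cells are chosen to overwhelm them.

## III. Design of narrow passband filters with positional disorder

The preceding stack uses accurately placed slabs, some of them touching. If we give up the sharp coefficient, neither feature is needed.

Take $N$ cells $(1,1-\beta/\pi)$ in monotone order. Choose their parameters at equally spaced quantiles of a density proportional to

$$
1+\sqrt w\,|\beta|^{-3/2},\qquad w\le|\beta|\le\pi/4. \tag{10}
$$

All spacings then lie between $3/4$ and $5/4$. Now displace each slab by $\xi_j$, where the $\xi_j$ are independent and have a common symmetric distribution on $[-\sigma,\sigma]$.

**Result 3.** *There are positive constants $\sigma<1/4$, $W_1$, $c$ and $C$, depending only on $r$, with the following property. For every $N$ and $0<w<W_1$, with probability at least $1-Ce^{-cNw}$,*

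$$
T(x)\le\exp\!\left(-cN\sqrt{w|x|}\right)\qquad\text{simultaneously for all } w\le|x|\le W_1. \tag{11}
$$

The proof is given in Appendix C. Taking $w=A/(cN)$ gives a disordered filter that rejects to the level $e^{-A}$ outside a half-width of order $A/N$. By Result 1, no arrangement improves this order. The disorder here is in the positions of the slabs, whereas in Ref. [1] it is in the individual spacings and accumulates along the stack.

As an illustration of Eq. (6), the acoustic materials of Ref. [1] have $Z\approx4/3$. The Gaussian half-width is then about $3.4\sqrt{A/N}$, while the optimum lies asymptotically between $7.6\,A/N$ and $10.2\,A/N$. The stop band can extend to $45\%$ of the central frequency on either side.

A defect cavity can give an exponentially narrow line at a frequency where the slabs reflect [1]. This does not conflict with Eq. (3), which concerns the peak whose position and height are immune to spacing errors.

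To conclude, the $N^{-1/2}$ width of the random filter can be reduced to order $1/N$, and no further. The optimal exponential lineshape is determined asymptotically for every contrast. For a flat stop band, the exact coefficient within the factor $Z$ of Eq. (6) remains open. We have not optimized the finite-size corrections or the tolerance $\sigma$.

## Appendix A: A transfer matrix inequality for graded stacks

Let $X=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, so that $R(\theta)XR(\theta)=X$. For a cell $(k,s)$, put $\alpha=kx$ and assume $0<|\alpha|<\pi/2$. Up to sign, its matrix is

$$
K=R(\delta s/2)S(\alpha)R(\delta s/2)=\cosh\eta\,R(\phi)+\sinh\eta\,X, \tag{A1}
$$

where

$$
\sinh\eta=\kappa\sin\alpha,\qquad \phi=\psi(\alpha)+\delta s,\qquad \psi(\alpha)=\arctan(h\tan\alpha).
$$

Its norm is $e^{|\eta|}$. Both diagonal entries equal $\cosh\eta\cos\phi$, and the off-diagonal entries are $(1\pm u)\sinh\eta$, with

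$$
u=\frac{\sin\phi}{\tanh\eta}=\frac{h\cos\delta s+\cot\alpha\,\sin\delta s}{\kappa}. \tag{A2}
$$

We say that the cell *reflects* if $|u|\le1$. Equivalently, $\phi$ lies within $g(\alpha)=\arctan|\kappa\sin\alpha|$ of a multiple of $\pi$. We call these intervals of $\phi$ the *gaps*. A reflecting cell has decay exponent $\gamma\ge0$ given by $\sinh\gamma=|\sinh\eta|\sqrt{1-u^2}$.

**Lemma.** *Suppose that the reflecting cells are consecutive and share the sign of $\sinh\eta\cos\phi$. Suppose also that the other cells form at most four consecutive runs, in each of which $\eta$ is constant and $\phi$ is monotone and stays between two adjacent gaps. Then, for $0<\epsilon<1$,*

$$
\log\|M\|\ge\sum_{|u_j|\le1}\gamma_j-\sum_{1<|u_j|<1+\epsilon}|\eta_j|-4\log\frac3\epsilon . \tag{A3}
$$

*Proof.* After changes of overall sign and, if necessary, a common conjugation by $\mathrm{diag}(1,-1)$, the reflecting matrices are nonnegative. For a nonnegative matrix $\begin{pmatrix}a&p\\q&d\end{pmatrix}$ and $y_1,y_2\ge0$, the Cauchy–Schwarz inequality gives [13]

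$$
(ay_1+py_2)(qy_1+dy_2)\ge\left(\sqrt{ad}+\sqrt{pq}\right)^2y_1y_2. \tag{A4}
$$

For a reflecting cell, $\sqrt{ad}+\sqrt{pq}=e^\gamma$. Starting from $y_1=y_2=1$, we find that the product $G$ of the reflecting cells satisfies $\log\|G\|\ge\sum\gamma_j$.

A cell with $|u|\ge1+\epsilon$ has the form $YR(\theta)Y^{-1}$, where

$$
Y=\mathrm{diag}(e^v,e^{-v}),\qquad e^{4v}=\frac{u+1}{u-1},\qquad |v|\le\frac14\log\frac3\epsilon .
$$

Within one run, $u$ has constant sign and $|u|$ is unimodal. These cells are therefore consecutive, and $|v|$ first decreases and then increases along them, with either part possibly absent. The logarithm of the norm of their product is at most

$$
|v_{\rm first}|+\sum_j|v_{j+1}-v_j|+|v_{\rm last}|\le4\max_j|v_j|\le\log(3/\epsilon).
$$

We bound each remaining cell by its norm $e^{|\eta|}$. Finally, write $M=P_2GP_1$. Since $\|P^{-1}\|=\|P\|$ for unimodular $2\times2$ matrices, $\|M\|\ge\|G\|/(\|P_1\|\|P_2\|)$, which gives Eq. (A3). ∎

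## Appendix B: Derivation of the upper bound

Constants $c,C>0$ depend only on $r$ and $W$ unless stated otherwise. We fix $k$ large before taking the limit in Result 2. In that limit, $\mathcal N\to\infty$ and $F(W)=o(\mathcal N)$.

**Number of slabs.** For $H=h$ we have $\ell=1$ and $H-\kappa=1/Z$. Integrating Eq. (8), the red and blue groups each contain at most

$$
\frac{ZA/w+B\log(1/w)}{2b}+O(\mathcal N/k)+O(k)
$$

slabs. The bridge contains $O(\mathcal Nk^{-1/2}\log k)$ slabs. Thus, in the limit,

$$
bN\le ZA/w+B\log(1/w)+O(k^{-1/2}\log k)\,\mathcal N. \tag{B1}
$$

**Location of the gaps.** For $0<\alpha\le W$,

$$
c\alpha\le\psi\pm g\le C\alpha,\qquad \psi\pm g=(h\pm\kappa)\alpha\,[1+O(\alpha)],\qquad \alpha+\psi+g\le\pi-c. \tag{B2}
$$

The first two statements follow from $\tan\psi=h\tan\alpha$, $\tan g=\kappa\sin\alpha$ and $h>\kappa$. For the third, $\alpha+\psi+g$ is increasing and equals $\pi$ at $\cos\alpha=r$, where the sum of the three tangents equals their product.

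We consider single-slab cells for $0<|x|\le W$, and blue cells for $0<|x|\le W/k$. Below, $\psi$ and $g$ are evaluated at $|\alpha|$.

For $x<0$, only the gap at $\phi=0$ is accessible. A cell reflects when

$$
\psi-g\le\delta s\le\psi+g. \tag{B3}
$$

No blue cell does so, because its phase satisfies $\delta s\ge\pi-|\alpha|-1/k>\psi+g$.

For $x>0$, only the gap at $\phi=\pi$ is accessible. A cell $(n,1-n\beta/\pi)$, with $n=1$ or $k$, reflects when $\beta_-^{(n)}\le\beta\le\beta_+^{(n)}$, where

$$
\beta_\pm^{(n)}=\frac{\pi\,[\psi(nx)\pm g(nx)+x]}{n\delta}=\left(h+\frac1n\pm\kappa\right)x\,[1+O(nx)]. \tag{B4}
$$

These endpoints lie between $cx$ and $Cx$.

In both cases, $\sinh\eta\cos\phi<0$ for every reflecting cell. Since $\phi$ increases with $s$, the Lemma applies to the single-slab cells alone for all $0<|x|\le W$.

It also applies to the entire stack for $0<|x|\le W/k$. To see this, suppose that a blue cell and a single-slab cell both reflect. Then $\beta_-^{(k)}\le\beta_0$ and $\beta_+^{(1)}\ge\beta_1$. Using $\kappa/(h+1)=r$, we obtain, up to factors $1+O(1/k)$,

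$$
\frac{Z\beta_0}{1+r}\le x\le Z\beta_0 .
$$

Since $Z^2/(1+r)>1$ and $1-r<1$, it follows for large $k$ that $\beta_+^{(k)}>\beta_0$ and $\beta_-^{(1)}<\beta_1$. The last bridge cell and the first blue cell therefore both reflect, and all reflecting cells are consecutive.

We now treat three ranges of detuning.

**(i) The range $w\le|x|\le x_0$.** Fix a small $\epsilon$, and then choose $x_0$ small in terms of $k$ and $\epsilon$. Constants in this step may depend on $k$.

By Eq. (A2), $|u|<2$ forces $\sin\delta s=O(|x|)$. Such a cell is red or blue, with $\beta=O(|x|)$. For these parameters,

$$
\kappa u=h+\frac\beta x+O(|x|)\quad\text{(red)},\qquad
-\kappa u=h+\frac1k-\frac\beta x+O(|x|)\quad\text{(blue)}. \tag{B5}
$$

Because $h>\kappa$, only red cells enter the sums in Eq. (A3) for $x<0$, and only blue cells for $x>0$. Their decay exponent per slab equals the square root in Eq. (9), extended by zero, up to $O(\sqrt\epsilon\,|x|)$.

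For $\beta$ comparable to $|x|$, the density is $O[(F+\mathcal Nx^2)/x^2]$. The square root is unimodal, so replacing its sum by an integral costs $O(1)$. The interval $[\beta_-,\beta_+]$ lies within the range of Eq. (8). Thus

$$
2\sum\gamma_j\ge(1-C\sqrt\epsilon)(F+\pi\kappa^2\mathcal Nx^2)-O(1).
$$

The cells with $1<|u|<1+\epsilon$ occupy intervals of $\beta$ of length $O(\epsilon|x|)$. Their contribution to Eq. (A3) is $O[\epsilon(F+\mathcal Nx^2)+1]$. Since $F\ge F(w)\to\infty$, Eqs. (1) and (A3) give

$$
\Lambda\ge(1-C\sqrt\epsilon-o(1))\,F. \tag{B6}
$$

**The second sum in Eq. (A3) for $|x|\ge x_0$.** In the other two ranges we apply the Lemma with a new parameter $\epsilon'$, chosen after $k$ and $x_0$. Red and blue cells with $\beta=0$ would not reflect. By compactness, cells with $|u|<1+\epsilon'$ therefore stay away from $\beta=0$ when $\epsilon'$ is small, and their density is $O(\mathcal N)$. The condition $1<|u|<1+\epsilon'$ selects parameter intervals of length $O(\epsilon')$. The second sum in Eq. (A3) is thus $O(\epsilon'\mathcal N+1)$, with constants depending on $k$ and $x_0$.

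**(ii) The range $x_0\le|x|\le W/k$.** At each such $x$, an interval of cell parameters used in the stack has $|u|<1$.

- For $x<0$, this follows from Eq. (B3), since the red and bridge ranges join.
- For $x>0$, it holds for blue cells if $\beta_-^{(k)}<\beta_0$. Otherwise $x\ge Z\beta_0[1-O(1/k)]$, so $\beta_+^{(1)}>\beta_1$ and it holds for bridge cells.

All three densities are bounded below by a positive $k$-dependent multiple of $\mathcal N$. By continuity and compactness, $\sum\gamma_j\ge c'\mathcal N$ uniformly in this range, with $c'>0$ depending on $k$ and $x_0$. Taking $\epsilon'$ small gives $\Lambda\ge c'\mathcal N>F$.

**(iii) The range $W/k\le|x|\le W$.** Write $M=M_2M_1$, where $M_2$ is the product over the blue cells.

By Eqs. (B2)–(B4), the single-slab cells with $|u|\le1/2$ occupy an interval of $s$ of length at least $c|x|$. This interval lies in the bridge range. On it, $s(1-s)\le C|x|$ and $\gamma\ge c|x|$. For small $\epsilon'$, the Lemma gives

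$$
\log\|M_1\|\ge c\,\mathcal N|x|/\sqrt k,
$$

with $c$ independent of $k$.

To bound $M_2$, change basis by $\mathrm{diag}(Z^{1/2},Z^{-1/2})$, which turns each slab into a rotation. A spacer of phase $\pi+\theta$ then has norm at most $e^{\kappa|\theta|}$. Between blue cells, $|\theta|\le|x|+2/k\le C|x|$. There are at most $C\mathcal N/k$ such spacers, so

$$
\log\|M_2\|\le\log Z+C\mathcal N|x|/k .
$$

For large $k$, the quantity $\log\|M\|\ge\log\|M_1\|-\log\|M_2\|$ is therefore at least a positive $k$-dependent multiple of $\mathcal N$. Again $\Lambda>F$.

Equation (B6) now holds throughout the stop band. Apply the construction with $F$ enlarged by a factor $1+O(\sqrt\epsilon)$. Letting $\epsilon\to0$ and then $k\to\infty$ in Eq. (B1) proves Result 2. ∎

## Appendix C: Derivation for randomly displaced slabs

We may assume that $Nw$ is large, since otherwise the claim is absorbed into $C$. Choose a small $\epsilon$, and then $W_1\le\epsilon$ and $\sigma$ sufficiently small in terms of it. Constants depend only on $r$, except for $C_\epsilon$, which may also depend on $\epsilon$.

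For $|x|\le W_1$, the undisplaced cells have $\phi\in(\pi/2,3\pi/2)$, so $u$ is monotone along the stack. As in Eq. (B5), $|u|<2$ forces $\beta=O(|x|)$, and for such $\beta$,

$$
-\kappa u=h+1-\beta/x+O(W_1).
$$

Since $h+1-\kappa>1$, the gap and its immediate neighborhood lie within the range of Eq. (10).

Cover the stop band by intervals $I$ whose endpoints have ratio at most $1+\epsilon$, starting from $\pm w$. At the inner endpoint of $I$, set

$$
m=N\left(\sqrt{w|x|}+x^2\right).
$$

The density of cells near the gap is comparable to $m/x^2$. Call a cell *interior* if $|u|\le1-\epsilon$ throughout $I$, *exterior* if $|u|\ge1+\epsilon$ throughout $I$, and *marginal* otherwise. The interior cells form one run. The exterior cells form at most two runs, at the ends of the stack.

A displacement conjugates a cell by a rotation. Up to the immaterial sign of $\xi$, it replaces Eq. (A1) by

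$$
\widetilde K=\cosh\eta\,R(\phi)+\sinh\eta\,R(2\delta\xi)X .
$$

**Interior and marginal cells.** The off-diagonal entries are now $(\cos2\delta\xi\pm u)\sinh\eta$. For small $\sigma$, all interior cells retain their pattern of signs. At least $cm/|x|$ of them have $|u|\le1/2$, and each of these contributes at least $c|x|$ through Eq. (A4). Their product $G$ thus satisfies

$$
\log\|G\|\ge c_1m,
$$

with $c_1$ independent of $\epsilon$. There are $O(\epsilon m/|x|+1)$ marginal cells, whose logarithmic norms sum to $O(\epsilon m+1)$. Both estimates hold for every realization.

**Exterior cells.** Let $\chi=\langle\cos2\delta\xi\rangle$. By symmetry of the displacements, the mean matrix is

$$
\overline K=\cosh\eta\,R(\phi)+\chi\sinh\eta\,X,\qquad \det\overline K=1+(1-\chi^2)\sinh^2\eta .
$$

As in Appendix A, $\overline K=(\det\overline K)^{1/2}\,YR(\theta)Y^{-1}$, now with $e^{4v}=(u+\chi)/(u-\chi)$. Along each run, $v$ is monotone and $|v|\le\frac14\log(3/\epsilon)$.

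The fluctuation $\widetilde K-\overline K$ has mean zero and norm $O(\sigma|x|)$. For any fixed vector $y$, the cross term therefore averages to zero, and

$$
\left\langle|Y^{-1}\widetilde KYy|^2\right\rangle\le(1+C_\epsilon\sigma^2x^2)\,|y|^2 .
$$

By independence, every product $P$ of consecutive cells in an exterior run obeys

$$
\langle\|P\|^2\rangle\le C_\epsilon e^{C_\epsilon\sigma^2Nx^2}\le C_\epsilon e^{\epsilon m}
$$

throughout $I$, once $\sigma$ is small enough.

Each cell has a bounded derivative with respect to $x$. The product rule and independence then give $\langle\|dP/dx\|\rangle\le C_\epsilon Ne^{\epsilon m}$. Integrating over $I$,

$$
\left\langle\sup_I\|P\|\right\rangle\le C_\epsilon(1+N|x|)\,e^{\epsilon m}.
$$

By Markov's inequality, both exterior runs satisfy $\sup_I\log\|P\|\le2\epsilon m$, except with probability at most $C_\epsilon(1+N|x|)e^{-\epsilon m}$. Outside this event,

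$$
\log\|M\|\ge c_1m-O(\epsilon m+1)\ge c_1m/2
$$

throughout $I$, for a sufficiently small fixed $\epsilon$.

The $j$th interval on either side begins at $|x|=w(1+\epsilon)^j$ and has $m\ge Nw(1+\epsilon)^{j/2}$. The exceptional probabilities therefore sum to at most $Ce^{-cNw}$. Together with Eq. (1), this proves Result 3. ∎
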